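\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}

\title[Rough shear flows: a short proof]{A short proof of mixing and enhanced dissipation for rough shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo, Coti Zelati and Widmayer constructed $C^\alpha$ shear flows that mix at the sharp rate $t^{-1}$, mix at the rate $t^{-1/\alpha}$ along a sequence of times, and enhance dissipation at the rate $\nu^{\alpha/(\alpha+2)}$. We give a short, self-contained proof of their theorem, valid for every $\alpha\in(0,1)$. The inviscid estimates follow from one identity: the velocity is uniformly distributed on each triadic interval. Enhanced dissipation then follows from the fast inviscid estimate and the energy balance, without spectral theory.
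\end{abstract}

\maketitle

\section{Introduction}

We consider a passive scalar $f=f(t,x,y)$ on $\T^2$, where $\T=\R/2\pi\Z$, evolving by
\begin{equation}\label{eq:pde}
\begin{cases}
\de_t f+u\,\de_x f=\nu\Delta f,\\
f(0)=f^{in},\qquad \int_\T f^{in}(x,y)\dd x=0 .
\end{cases}
\end{equation}
Here $u=u(y)$ is a real, H\"older continuous shear profile and $\nu\in[0,1]$ is the diffusivity. For $\nu=0$ the effect of the shear is measured by the decay of a negative Sobolev norm of $f$ (\emph{inviscid mixing}). For $\nu>0$ it is measured by the decay of the $L^2$ norm (\emph{enhanced dissipation}).

Our purpose is to give a simple proof of the following result. For a dense set of exponents $\alpha$, it is due to Colombo, Coti Zelati and Widmayer \cite[Theorem 1.1]{CCZW}.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$. There are a function $u\in C^\alpha(\T)$, sharply $\alpha$-H\"older in the sense of \eqref{eq:holder} below, and constants $C,\eps>0$ depending only on $\alpha$, for which the following hold.
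\begin{enumerate}
\item Let $\nu=0$, and set $t_m=2\pi3^m$ and $t_m'=\pi3^m$ for integers $m\geq0$.
\begin{enumerate}
\item Every solution of \eqref{eq:pde} satisfies, for all $t>0$,
\begin{equation}\label{eq:a}
\norm{f(t)}_{L^2_xH^{-1}_y}\leq Ct^{-1}\norm{f^{in}}_{H^{-1}_xH^1_y}.
\end{equation}
\item Every solution of \eqref{eq:pde} satisfies, for all $m$,
\begin{equation}\label{eq:b}
\norm{f(t_m)}_{L^2_xH^{-1}_y}\leq Ct_m^{-1/\alpha}\norm{f^{in}}_{L^2_xH^1_y}.
\end{equation}
\item The solution $f_\star$ with datum $f_\star^{in}=\cos x$ satisfies, for all $m$,
\begin{equation}\label{eq:c}
\norm{f_\star(t'_m)}_{L^2_xH^{-1}_y}\geq 2(t'_m)^{-1}\norm{f_\star^{in}}_{L^2_xH^1_y}.
\end{equation}
\end{enumerate}
\item Let $\nu\in(0,1]$. Every solution of \eqref{eq:pde} satisfies, for all $t\geq0$,
\begin{equation}\label{eq:enh}
\norm{f(t)}_{L^2}\leq C\e^{-\eps\nu^{\frac{\alpha}{\alpha+2}}t}\norm{f^{in}}_{L^2}.
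\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The proof treats each frequency in $x$ separately, so it also gives the frequency-localized estimates of \cite{CCZW}; see \eqref{eq:mode} and Proposition \ref{prop:enh}. It applies to the original flows of that paper as well (Remark \ref{rem:original}).
\end{remark}

\subsection{Context of the result}
The only earlier proof of the full statement that we know is the original one. There, \eqref{eq:a} is obtained by integrating by parts for piecewise linear approximations of $u$, sorting their corners into families, and cancelling boundary terms inductively. The bounds \eqref{eq:b} and \eqref{eq:c} have separate proofs, the latter through a signed count of corners. Estimate \eqref{eq:enh} is reduced to a criterion of Wei \cite[Theorem 5.1]{Wei}, which rests on a resolvent bound and a Gearhart--Pr\"uss theorem.

Later, Galeati and Gubinelli \cite{GG} treated generic rough shears, and Romito and Roveri \cite{RR} treated shears of negative regularity. Both works obtain enhanced dissipation from Wei's estimate, and \cite[Proposition 4.10]{RR} derives a version of his condition from bounds on oscillatory integrals. The probabilistic method of \cite{GLM} avoids resolvents, but is developed for profiles that are smooth outside a finite set.

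Enhanced dissipation is deduced directly from inviscid dynamics in \cite{CKRZ}, and quantitatively in \cite{CZDE,FI}. For a Lipschitz flow that mixes like $t^{-1/\alpha}$ from $H^1$ to $H^{-1}$, the general theorem of \cite{CZDE} gives the rate $\nu^{2\alpha/(2\alpha+1)}$, which is slower than the one in \eqref{eq:enh}.

\subsection*{Perspectives}
In \cite{CCZW} the two parts of the theorem are proved independently. Here the second is a consequence of the fast cancellation at the times $t_m$, in the form \eqref{eq:osc2}. For each $\nu$, a single such time of size $\nu^{-\alpha/(\alpha+2)}$ is enough. This explains why slow mixing at the times $t'_m$ does not slow down the dissipation.

\subsection{About the proof}
We use a variant of the zigzag construction of \cite{CCZW}. Replacing a linear piece by a zigzag does not change the distribution of its values. Hence $\int_I\e^{i\xi u}\dd y$ is explicit for each triadic interval $I$. This invariance appears in the proof of \cite[Lemma 3.6]{CCZW} for the slow times, as does the vanishing of these integrals at the fast times.

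The first simplification is to use the invariance for all $\xi$ and at all scales. A ternary expansion then bounds the primitive of $\e^{i\xi u}$ by a geometric series, and no corners have to be tracked. The study of mixing through this primitive is in the spirit of \cite{GG}, which builds on \cite{CG}. Uniform distribution is also a classical property of the coordinates of Peano's curve; see \cite{Kono} for related self-affine functions and occupation densities.

The second simplification concerns diffusion. As in \cite{CKRZ,CZDE,FI}, we compare the viscous solution with an inviscid one started at an intermediate time. We do so through their inner product, after smoothing $u$ at the diffusive length scale. The fast estimate bounds this inner product by the $L^1$ norm of the derivative of a product. Each resulting term contains only one derivative, and the energy balance controls it with no loss in the exponent.

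\subsection{Notation}
We write $\norm{\cdot}$ for the norm of $L^2(\T;\mathbb C)$, and
\[
\norm{\psi}_{H^1}^2=\norm{\psi}^2+\norm{\psi'}^2,\qquad
\norm{g}_{H^{-1}}=\sup_{\norm{\psi}_{H^1}\leq1}\abs{\int_\T g\psi\dd y}.
\]
If $f=\sum_kf_k(y)\e^{ikx}$, then $\norm{f}_{H^r_xH^s_y}^2=2\pi\sum_k(1+k^2)^r\norm{f_k}_{H^s}^2$. Equation \eqref{eq:pde} amounts to $f_0=0$ and
\begin{equation}\label{eq:fourier}
\de_tf_k+ikuf_k=\nu(\de_y^2-k^2)f_k,\qquad k\in\Z\setminus\{0\}.
\end{equation}
The letter $C$ denotes constants that depend only on $\alpha$.

\section{Construction of the shear flows}\label{sec:constr}

Fix $\alpha\in(0,1)$, and for integers $n\geq0$ let
\[
\ell_n=\pi3^{-n},\qquad h_n=3^{-\lfloor\alpha n\rfloor},\qquad\text{so that}\qquad 3^{-\alpha n}\leq h_n\leq3\cdot3^{-\alpha n}.
\]
An \emph{$n$-cell} is an interval $[j\ell_n,(j+1)\ell_n]$ with $j\in\Z$. We define continuous $2\pi$-periodic functions $u_n$ that map each $n$-cell affinely onto an interval of length $h_n$. Start with $u_0(y)=|y|/\pi$ on $[-\pi,\pi]$. Given $u_n$, there are two cases.
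\begin{itemize}
\item If $h_{n+1}=h_n/3$, set $u_{n+1}=u_n$.
\item If $h_{n+1}=h_n$, fold every linear piece. That is, on an $n$-cell where $u_n$ goes from $a$ to $b$, let $u_{n+1}$ go affinely from $a$ to $b$ on the first third, from $b$ to $a$ on the second, and from $a$ to $b$ on the last.
\end{itemize}

\begin{lemma}\label{lem:u}
The functions $u_n$ have a uniform limit $u$. For every $n$-cell $I$ and every $\xi\in\R$,
\begin{equation}\label{eq:key}
\int_I\e^{i\xi u(y)}\dd y=\frac{\ell_n}{h_n}\int_{u_n(I)}\e^{i\xi z}\dd z .
\end{equation}
Moreover, for every interval $J$ with $0<|J|\leq\pi$,
\begin{equation}\label{eq:holder}
(9\pi)^{-\alpha}|J|^\alpha\leq\sup_Ju-\inf_Ju\leq6|J|^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
A fold preserves the endpoint values and the range of a linear piece. It also preserves the integral of $\e^{i\xi u_n}$ over that piece, because the range is traversed three times at three times the speed.

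Let $I$ be an $n$-cell. It is a union of $j$-cells for each $j\geq n$. Therefore the values of $u_j$ at the endpoints of $I$, the set $u_j(I)$ and the number $\int_I\e^{i\xi u_j}\dd y$ do not depend on $j\geq n$. In particular $\norm{u_j-u_n}_{L^\infty}\leq h_n$, so a uniform limit $u$ exists, and its oscillation on $I$ is exactly $h_n$. Also $\int_I\e^{i\xi u}\dd y=\int_I\e^{i\xi u_n}\dd y$, and the substitution $z=u_n(y)$ gives \eqref{eq:key}.

Given $J$, choose $n$ with $\ell_{n+1}<|J|\leq\ell_n$. Then $J$ contains an $(n+2)$-cell and is covered by two adjacent $n$-cells. The oscillation of $u$ on $J$ thus lies between $h_{n+2}$ and $2h_n$. Since $|J|/\pi\leq3^{-n}\leq|J|$, this gives \eqref{eq:holder}.
\end{proof}

\section{Inviscid mixing properties}\label{sec:inviscid}

The three inviscid statements correspond to three facts about oscillatory integrals.

\begin{proposition}\label{prop:osc}
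Let $u$ be as in Lemma \ref{lem:u}. For all $\varphi\in W^{1,1}(\T;\mathbb C)$ and $m\geq0$,
\begin{align}
\abs{\int_\T\e^{i\xi u}\varphi\dd y}&\leq C|\xi|^{-1}\big(\norm{\varphi}_{L^1}+\norm{\varphi'}_{L^1}\big),&&\xi\in\R\setminus\{0\},\label{eq:osc1}\\
\abs{\int_\T\e^{ikt_mu}\varphi\dd y}&\leq Ct_m^{-1/\alpha}\norm{\varphi'}_{L^1},&&k\in\Z\setminus\{0\},\label{eq:osc2}\\
\abs{\int_\T\e^{\pm it'_mu}\dd y}&=4\pi(t'_m)^{-1}.\label{eq:osc3}
\end{align}
\end{proposition}

\subsection{Proof of Part (1) of Theorem \ref{thm:main}}
For $\nu=0$, equation \eqref{eq:fourier} gives $f_k(t)=\e^{-iktu}f_k^{in}$. If $\norm{\psi}_{H^1}\leq1$, then $\varphi=f_k^{in}\psi$ satisfies $\norm{\varphi}_{L^1}+\norm{\varphi'}_{L^1}\leq2\norm{f_k^{in}}_{H^1}$. So \eqref{eq:osc1} and \eqref{eq:osc2} yield
\begin{equation}\label{eq:mode}
\norm{f_k(t)}_{H^{-1}}\leq\frac{C}{|k|t}\norm{f_k^{in}}_{H^1},\qquad
\norm{f_k(t_m)}_{H^{-1}}\leq Ct_m^{-1/\alpha}\norm{f_k^{in}}_{H^1}.
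\end{equation}
Squaring and summing over $k\neq0$ gives \eqref{eq:a} and \eqref{eq:b}.

The only nonzero modes of $f_\star(t)$ are $\frac12\e^{\mp itu}$, for $k=\pm1$. Testing with $\psi=(2\pi)^{-1/2}$ and using \eqref{eq:osc3}, we get
\[
\norm{\e^{\mp it'_mu}}_{H^{-1}}\geq2\sqrt{2\pi}\,(t'_m)^{-1}=2(t'_m)^{-1}\norm{1}_{H^1},
\]
which gives \eqref{eq:c}.\qed

\subsection{Proof of Proposition \ref{prop:osc}}
For $\xi\neq0$ and $y\in[0,2\pi]$ put $F(y)=\int_0^y\e^{i\xi u(z)}\dd z$. Then
\begin{equation}\label{eq:ibp}
\int_\T\e^{i\xi u}\varphi\dd y=F(2\pi)\varphi(0)-\int_0^{2\pi}F\varphi'\dd y .
\end{equation}

\emph{Proof of \eqref{eq:osc1}.} Expand $y=\sum_{n\geq0}d_n\ell_n$ with digits $d_n\in\{0,1,2\}$. Up to a null set, this splits $[0,y]$ into cells, with $d_n$ of them at level $n$. By \eqref{eq:key}, an $n$-cell contributes at most $2\ell_n/(h_n|\xi|)$ to $|F(y)|$. Hence
\[
|F(y)|\leq\frac4{|\xi|}\sum_{n\geq0}\frac{\ell_n}{h_n}\leq\frac{4\pi}{|\xi|}\sum_{n\geq0}3^{-(1-\alpha)n}=\frac{C}{|\xi|}.
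\]
Insert this in \eqref{eq:ibp} and use $|\varphi(0)|\leq\norm{\varphi}_{L^1}+\norm{\varphi'}_{L^1}$.

\emph{Proof of \eqref{eq:osc2}.} Let $\xi=kt_m$ and $n=\lceil m/\alpha\rceil$. Then $h_n=3^{-m}$, so $\xi h_n=2\pi k$ and the integral \eqref{eq:key} vanishes on every $n$-cell. Thus $F$ vanishes at all multiples of $\ell_n$, including $2\pi$. Since $|F'|=1$, we obtain $|F|\leq\ell_n\leq\pi3^{-m/\alpha}=Ct_m^{-1/\alpha}$, and \eqref{eq:ibp} gives the claim.

\emph{Proof of \eqref{eq:osc3}.} The function $u_0$ maps each $0$-cell onto $[0,1]$, so \eqref{eq:key} gives $F(2\pi)=2\pi(\e^{i\xi}-1)/(i\xi)$. For $\xi=\pm t'_m$ we have $\e^{i\xi}=-1$.\qed

\section{Enhanced dissipation}\label{sec:enh}

By Parseval's identity, Part (2) of Theorem \ref{thm:main} follows from the next estimate.

\begin{proposition}\label{prop:enh}
Let $u$ be as in Lemma \ref{lem:u}. There are $C,\eps>0$, depending only on $\alpha$, such that for $0<\nu\leq|k|$ every solution of \eqref{eq:fourier} satisfies
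\[
\norm{f_k(t)}\leq C\exp\big(-\eps\nu^{\frac{\alpha}{\alpha+2}}|k|^{\frac2{\alpha+2}}t\big)\norm{f_k^{in}},\qquad t\geq0 .
\]
\end{proposition}

We derive it from a general lemma, proved below. It says that if a shear mixes down to the diffusive length $\sqrt{\mu T}$ at one time $T$, and is close to a shear that creates no finer scales by then, a fixed fraction of the energy is lost by time $2T$.

\begin{lemma}\label{lem:onetime}
Let $w\in C(\T;\R)$, let $\mu,T,K>0$, and set $\delta=\sqrt{\mu T}$. Assume that
\begin{equation}\label{eq:H1}
\abs{\int_\T\e^{iTw}\varphi\dd y}\leq K\delta\norm{\varphi'}_{L^1}\qquad\text{for all }\varphi\in W^{1,1}(\T;\mathbb C),
\end{equation}
and that some $v\in C^1(\T;\R)$ satisfies
\begin{equation}\label{eq:H2}
T\norm{w-v}_{L^\infty}\leq\frac14,\qquad T\norm{v'}_{L^\infty}\leq\frac K\delta .
\end{equation}
Then every solution of $\de_tg+iwg=\mu\de_y^2g$ with $g(0)\in L^2$ satisfies
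\[
\norm{g(2T)}^2\leq\big(1-(4K+4)^{-2}\big)\norm{g(0)}^2 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:enh}]
Let $\mu=\nu/|k|\leq1$ and $w=\operatorname{sgn}(k)\,u$. Then $f_k(t)=\e^{-\nu k^2t}g(|k|t)$, where $g$ solves the equation in Lemma \ref{lem:onetime}. Put $\tau=\mu^{-\alpha/(\alpha+2)}\geq1$, and let $T$ be the first of the times $t_m$ with $t_m\geq\tau$. Then $\tau\leq T\leq2\pi\tau$. Since $\delta T^{1/\alpha}=(T/\tau)^{\frac{\alpha+2}{2\alpha}}$, we have
\[
T^{-1/\alpha}\leq\delta\leq CT^{-1/\alpha}.
\]
Hence \eqref{eq:H1} follows from \eqref{eq:osc2}. For \eqref{eq:H2}, take
\[
v(y)=\frac1\eta\int_y^{y+\eta}w(z)\dd z,\qquad\eta=(24T)^{-1/\alpha}.
\]
By \eqref{eq:holder}, both $|w-v|$ and $\eta|v'|$ are at most $6\eta^\alpha=1/(4T)$. In particular $T|v'|\leq1/(4\eta)\leq C/\delta$.

The lemma therefore applies with $K=K(\alpha)$, and gives $\norm{g(2T)}\leq\theta\norm{g(0)}$ with $\theta=\theta(\alpha)\in(0,1)$. The equation is autonomous and $\norm{g(t)}$ is nonincreasing, so
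\[
\norm{f_k(t)}\leq\theta^{\lfloor|k|t/(2T)\rfloor}\norm{f_k^{in}}.
\]
It remains to note that $|k|/T\geq(2\pi)^{-1}\nu^{\frac\alpha{\alpha+2}}|k|^{\frac2{\alpha+2}}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:onetime}]
The operator $\mu\de_y^2-iw$ is a bounded perturbation of $\mu\de_y^2$, so it generates a strongly continuous semigroup on $L^2$ and has domain $H^2$. By density and linearity we may assume that $g(0)\in H^2$ and $\norm{g(0)}=1$. Then $g\in C^1_tL^2_y\cap C_tH^2_y$, which justifies the computations below. The energy balance $\frac{\mathrm d}{\mathrm dt}\norm{g}^2=-2\mu\norm{\de_yg}^2$ shows that $\norm{g(t)}$ is nonincreasing, hence at most $1$. Set
\[
E=1-\norm{g(2T)}^2,\qquad a(t)=\delta\norm{\de_yg(t)},\qquad D=\frac1T\int_0^{2T}a(t)\dd t .
\]
By Cauchy--Schwarz and the energy balance,
\begin{equation}\label{eq:DE}
D^2\leq\frac2T\int_0^{2T}a(t)^2\dd t=2\mu\int_0^{2T}\norm{\de_yg(t)}^2\dd t=E\leq1 .
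\end{equation}

Fix $s\in[0,T]$, and consider the correlation
\[
\Phi(t)=\int_\T\e^{itv}g(s+t)\overline{g(s)}\dd y,\qquad0\leq t\leq T .
\]
At the initial time, $\Phi(0)=\norm{g(s)}^2\geq1-E$. At the final time, we use $|\e^{iTv}-\e^{iTw}|\leq\frac14$ and apply \eqref{eq:H1} to $\varphi=g(s+T)\overline{g(s)}$. Since $\norm{\varphi}_{L^1}\leq1$ and $\delta\norm{\varphi'}_{L^1}\leq a(s)+a(s+T)$, this gives
\begin{equation}\label{eq:end}
|\Phi(T)|\leq\frac14+K\big(a(s)+a(s+T)\big).
\end{equation}
In between, the equation and one integration by parts yield
\begin{align*}
\Phi'(t)={}&i\int_\T(v-w)\e^{itv}g(s+t)\overline{g(s)}\dd y\\
&-\mu\int_\T\e^{itv}\,\de_yg(s+t)\Big(\overline{\de_yg(s)}+itv'\,\overline{g(s)}\Big)\dd y .
\end{align*}
From \eqref{eq:H2} and $\mu/\delta^2=1/T$ we deduce
\begin{equation}\label{eq:between}
|\Phi'(t)|\leq\frac1{4T}+\frac{a(s+t)}T\big(a(s)+K\big).
\end{equation}
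Integrating \eqref{eq:between} over $t\in[0,T]$ and adding \eqref{eq:end}, we find
\[
1-E\leq\Phi(0)\leq\frac12+K\big(a(s)+a(s+T)\big)+D\big(a(s)+K\big).
\]
Averaging over $s\in[0,T]$ gives $1-E\leq\frac12+2KD+D^2$. By \eqref{eq:DE},
\[
\frac12\leq2K\sqrt E+2E\leq(2K+2)\sqrt E ,
\]
that is, $E\geq(4K+4)^{-2}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rem:original}
A step of the construction in \cite{CCZW} cuts each linear piece into $p$ equal parts and replaces each part by a zigzag with $q$ legs, where $p,q\geq3$ are odd. Such a step has the three invariance properties used in Lemma \ref{lem:u}, now with $\ell_n=\pi(pq)^{-n}$, $h_n=p^{-n}$ and $\alpha=\ln p/\ln(pq)$. The whole proof therefore applies to those flows, with different constants. One expands in base $pq$ to prove \eqref{eq:osc1}, and takes $t_m=2\pi p^m$, $t'_m=\pi p^m$ and $n=m$ to prove \eqref{eq:osc2} and \eqref{eq:osc3}.
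\end{remark}

\end{document}
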